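# The shortest time needed to create and verify an atomic NOON-state

Claude

*Autonomous unpublished manuscript*

**Abstract.** NOON-states of flow in a rotating ring lattice can be detected through an anti-crossing and used to measure rotation [arXiv:0907.3213], but the gap closes exponentially with the number of atoms $N$. In this paper we find the shortest time in which such a state can be made from a condensate when the on-site interaction $U$ is fixed and the single-atom Hamiltonian can be varied freely. For every $\epsilon>0$ we prove that a fidelity tending to one can be reached in a time $(1+\epsilon)\ln N/(UN)$, and cannot be reached in a time $(1-\epsilon)\ln N/(UN)$. The same threshold holds for returning the state to a condensate, which measures its fidelity and reads out a rotation at the Heisenberg limit. Finally we show that the Fisher information of a NOON-state can be matched in exactly half this time.

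## I. Introduction

A NOON-state is an equal superposition of $N$ atoms occupying one mode and $N$ atoms occupying an orthogonal mode. It has the greatest phase sensitivity that $N$ atoms allow, but the loss of one atom destroys it. It is therefore important to know how quickly it can be made and checked.

Hallwood, Stokes, Cooper and Dunningham [1] considered the NOON-state of flow that forms in a rotating three-site ring [2]. They proposed confirming it by spectroscopy of an anti-crossing, and reading out a rotation by leaving the anti-crossing adiabatically. Both steps take at least the inverse of a gap that is exponentially small in $N$ [3]. Schemes based on collapse and revival take a time of order $1/U$ [4]. Recently Dengis *et al.* accelerated the creation of few-atom vortex NOON-states using counterdiabatic driving and assisted tunneling [5].

Faster schemes use a classical instability. Micheli *et al.* showed that "twist-and-turn" dynamics makes cat-like states in a time of order $\ln N/(UN)$ [6], and its optimality for generating entanglement has been studied in [7, 8]. These states, like those of [9], are not NOON-states. Numerical optimization has given high fidelities for several hundred atoms [10].

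The strongest results concern qubits with all-to-all couplings, for which a time of order $\ln N/N$ is necessary [11]. Yin gave a numerically accurate protocol of duration $O(\ln^2N/N)$ [12]; see also [13]. Shou *et al.* then proved that a fidelity $1-o(1)$ can be reached in a time $O(\ln N/N)$ [14]. The protocols of [12, 14] use an individually addressed control qubit, and [14] also uses two separately coupled registers, so they do not apply to identical atoms in a condensate. They also leave the optimal constant undetermined.

Here we prove that the on-site interaction and single-atom control are enough, and we find the exact leading constant for these resources. In qubit language, the scheme needs only the fixed coupling $U\sum_{i<j}Z_iZ_j$ and global rotations.

We first describe the system and state the result. We then construct the scheme and prove that no other is faster. Finally we apply it to verifying the state and measuring rotation.

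## II. The system

We consider $N$ bosons on a fixed number $M\ge2$ of sites. With $\hbar=1$, and $U>0$ normalized as in [1], the Hamiltonian is

$$
\hat H(t)=U\sum_j\hat n_j(\hat n_j-1)-\sum_{jk}J_{jk}(t)\,\hat a_j^\dagger\hat a_k . \tag{1}
$$

The control $J(t)$ is any piecewise continuous Hermitian matrix. For the three-site ring it consists of the tunneling rates, the site energies and the phases due to rotation. As in [12, 14] we put no limit on its strength, so any single-atom unitary can be applied in an arbitrarily short time.

The atoms start in a condensate, meaning that they all occupy one mode. The target is

$$
|{\rm NOON}\rangle=\frac{1}{\sqrt2}\left(|N,0\rangle+|0,N\rangle\right)
$$

in two orthogonal modes, such as the modes with zero and one quantum of flow. The choice of modes and of the relative phase does not matter, because a single-atom unitary changes them.

Let $\mathcal F_N(T)$ be the supremum of $|\langle{\rm NOON}|\psi\rangle|^2$ over all controls of duration at most $T$, and let

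$$
T_*=\frac{\ln N}{UN}.
$$

Our main result is that, for every $0<\epsilon<1$,

$$
\lim_{N\to\infty}\mathcal F_N\big((1+\epsilon)T_*\big)=1, \tag{2}
$$

$$
\limsup_{N\to\infty}\mathcal F_N\big((1-\epsilon)T_*\big)<1. \tag{3}
$$

Throughout, $C$ denotes constants that are independent of $N$ and may change from line to line.

## III. Creation of a NOON-state

To prove Eq. (2) we stretch the condensate into a long arc on the Bloch sphere, divide its weight between two arcs, and contract these into two condensates. Stretching and contracting each take about $T_*/2$. The difficulty is that the arcs must be positioned to better than $1/N$, and this must be done in a negligible time.

### A. Modeling the dynamics

We use two sites and decouple the rest. The atoms then form a spin $N/2$, and the interaction is $2U\hat S_z^2$ plus a constant. We define

$$
h=\frac{2}{N+1},\qquad(\hat x,\hat y,\hat z)=h\hat{\mathbf S},\qquad\tau=U(N+1)t .
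$$

The Schrödinger equation becomes $ih\,\partial_\tau\psi=\hat K\psi$, where $K$ is $z^2$ plus any linear function of $x,y,z$.

Rapid rotations average $z^2$ over different axes [15]. At fixed $N$ the Trotter formula makes this as accurate as we wish. Since $\hat x^2+\hat y^2+\hat z^2$ is a constant, every symmetrized quadratic form with bounded coefficients is available at the cost of a bounded factor in time. In particular two-axis twisting [16],

$$
zy=\left(\frac{z+y}{\sqrt2}\right)^2+\frac{x^2}{2}+\text{const},
$$

costs a factor $3/2$.

We represent the state with $S_z=m$ by $e^{im\theta}/\sqrt{2\pi}$, so wavefunctions are periodic for even $N$ and antiperiodic for odd $N$. The spin matrix elements give exactly

$$
\hat z=-ih\partial_\theta,\qquad \hat x+i\hat y=e^{i\theta/2}w(\hat z)e^{i\theta/2},\qquad w(z)=\sqrt{1-z^2}. \tag{4}
$$

Setting $w=0$ for $|z|>1$ extends these operators to all square-integrable functions and leaves the physical subspace invariant. We will only use bounded combinations of $x,y,z,z^2,zx$ and $zy$. Their classical flows are $\dot\theta=\partial_zK$, $\dot z=-\partial_\theta K$, with $x+iy=w(z)e^{i\theta}$.

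We follow the state in the WKB form $Ae^{i\Phi/h}$, where $A\ge0$ is supported on a proper arc of the circle. A related estimate for two-axis twisting appears in [14]. Let $\Phi$ solve $\partial_\tau\Phi+K(\theta,\Phi')=0$, so that the curve $z=\Phi'(\theta)$ moves with the classical flow, and let the flow carry the probability $A^2d\theta$. Suppose that there is a length $\ell(\tau)$, with $h\le\ell\le C$, such that within a distance $\ell/C$ of the support of $A$,

$$
|\Phi'|\le\tfrac12,\qquad|\Phi^{(k+1)}|\le C\ell^{-k},\qquad\|A^{(k)}\|\le C\ell^{-k}\qquad(k=1,2). \tag{5}
$$

The exact solution with the same initial value then satisfies

$$
\|\psi-Ae^{i\Phi/h}\|\le C\int\frac{h}{\ell(\tau)^2}\,d\tau . \tag{6}
$$

To see this, let $F(z)=\int\tilde F(s)e^{isz}ds$ be smooth and compactly supported. Then $F(\hat z)\psi(\theta)=\int\tilde F(s)\psi(\theta+hs)\,ds$, and $\tilde F$ decays faster than any power. Taylor expansion gives, in norm,

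$$
F(\hat z)Ae^{i\Phi/h}=e^{i\Phi/h}\left[F(\Phi')A-ih\left(F'(\Phi')A'+\tfrac12F''(\Phi')\Phi''A\right)\right]+O(h^2/\ell^2).
$$

Taking $F$ to be a cutoff shows that the part of the state with $|z|>3/4$ has norm $O(h^2/\ell^2)$, so $w$ may be treated as smooth. The operators $\hat z$ and $\hat z^2$ can be applied directly. Using Eq. (4),

$$
\hat KAe^{i\Phi/h}=e^{i\Phi/h}\left[KA-ih\left(vA'+\tfrac12v'A\right)\right]+O(h^2/\ell^2),
$$

where $v(\theta)=\partial_zK(\theta,\Phi'(\theta))$. The displayed terms equal $ih\,\partial_\tau(Ae^{i\Phi/h})$, so Duhamel's formula gives Eq. (6).

### B. Imprinting and removing phases

The controls contain only the first harmonic in $\theta$. We now show that they can still imprint any small analytic phase in a bounded time.

For a real-analytic periodic function, let $\|G\|_\sigma$ be its supremum on the strip $|{\rm Im}\,\theta|<\sigma$. We fix $0<\sigma\le1$, allow constants to depend on it, and drop additive constants from phases. Suppose that

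$$
\sigma/2\le\sigma'-d<\sigma'\le\sigma,\qquad\|\Phi\|_{\sigma'}+\|G\|_{\sigma'}\le a\le d^C/C .
$$

We claim that a control whose duration and coefficients are bounded by $C$ carries the closed curve $z=\Phi'$ to a curve $z=\Phi_1'$, moving its points by $\theta\mapsto\theta+r(\theta)$, where

$$
\|\Phi_1-\Phi-G\|_{\sigma'-d}+\|r\|_{\sigma'-d}\le Ca^2d^{-C}. \tag{7}
$$

Set $\rho=e^{-\sigma'+d/4}$ and define a Möbius map $m_\rho$ of the circle by

$$
e^{im_\rho(\vartheta)}=\frac{e^{i\vartheta}-\rho}{1-\rho e^{i\vartheta}}=-\rho+(1-\rho^2)\sum_{n\ge1}\rho^{n-1}e^{in\vartheta}. \tag{8}
$$

We form a closed loop $\mu_\tau$ of Möbius maps in three stages. First we raise the parameter of $m$ from $0$ to $\rho$. Next we take $\mu_\tau(\vartheta)=m_\rho(\vartheta+\tau)$ for $0\le\tau\le2\pi$. Lastly we lower the parameter to $0$. The velocity field of the loop is $c_\tau+v_\tau(\theta)$, where $v_\tau$ is a combination of $\cos\theta$ and $\sin\theta$. It is bounded because $\rho\le e^{-\sigma/2}$.

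We apply the allowed Hamiltonian

$$
K=c_\tau z+w(z)\left[z\,v_\tau(\theta)+g_\tau(\theta)\right].
$$

Here $g_\tau$ vanishes except during the middle stage, when

$$
g_\tau(\theta)=\beta(\tau)e^{i\theta}+\text{c.c.},\qquad\beta(\tau)=-\sum_{n\ge1}\frac{G_ne^{-in\tau}}{2\pi(1-\rho^2)\rho^{n-1}} .
$$

The Fourier coefficients of $G$ obey $|G_n|\le ae^{-n\sigma'}$, so $|\beta|\le Ca/d$. By Eq. (8),

$$
\int g_\tau(\mu_\tau(\vartheta))\,d\tau=G_0-G(\vartheta).
$$

In the moving canonical coordinates defined by $\theta=\mu_\tau(\vartheta)$ and $z=\zeta/\mu_\tau'(\vartheta)$, the Hamiltonian is

$$
g_\tau(\mu_\tau(\vartheta))+(w-1)(zv_\tau+g_\tau).
$$

On the strip $|{\rm Im}\,\vartheta|<\sigma'-d/2$, the functions $e^{\pm i\mu_\tau}$ and $1/\mu_\tau'$ are analytic and $O(d^{-C})$. Since $w-1=O(z^2)$, the second term is $O(a^3d^{-C})$ while $\zeta=O(ad^{-C})$.

Cauchy's estimates now show that trajectories starting on the curve with $|{\rm Im}\,\vartheta|<\sigma'-3d/4$ stay in this region. Along them $\vartheta$ changes by $O(a^2d^{-C})$, and $\zeta$ changes by $G'(\vartheta)+O(a^3d^{-C})$. At the end of the loop the two coordinate systems agree. Inverting the near-identity map $\vartheta\mapsto\vartheta+r$ expresses the final curve as a graph on the strip of width $\sigma'-d$. Its phase $\Phi_1$ is periodic because the flow conserves $\oint z\,d\theta$. This proves Eq. (7).

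We can now remove a phase by the Newton iteration familiar from KAM theory. Suppose $\|\Phi\|_\sigma\le a$, with $a$ below a threshold that depends only on $\sigma$. At step $j=0,1,\dots$ we take $G=-\Phi_j$ and $d=\sigma2^{-j-2}$. The successive norms obey $a_{j+1}\le C^{j+1}a_j^2$, so they fall below $h^2$ after $O(\ln\ln N)$ steps. The total displacement is $O(a)$ on the strip of width $\sigma/4$.

For an amplitude with bounded derivatives, Eq. (5) therefore holds throughout with $\ell=1$. We obtain

$$
Ae^{i\Phi/h}\longrightarrow A+O(a)+o(1)\quad\text{in a time }\tau=O(\ln\ln N), \tag{9}
$$

up to a global phase.

### C. Reshaping the amplitude

Let $\chi$ and $\tilde\chi$ be fixed, smooth, non-negative, normalized functions supported in $(-\pi,\pi)$. We show that $\chi$ can be converted into $\tilde\chi$, to any fixed accuracy, in a time $O(\ln\ln N)$. We use the idea of Beauchard and Pozzoli of transporting a density by placing free evolution between two phase imprints [17].

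Approximate $\chi$ and $\tilde\chi$ in norm by strictly positive, normalized trigonometric polynomials. Matching the cumulative distributions of their squares gives an analytic diffeomorphism of the circle. Transport by this map is unitary, so it takes $\chi$ close to $\tilde\chi$. Up to a rotation about $z$, the map has the form $\theta\mapsto\theta+2F'(\theta)$, with $F$ periodic and $1+2F''>0$.

For a small fixed $a$, imprint $G=aF$ using Eq. (7), and then apply $K=z^2$ for a time $1/a$. Points move to $\theta+2F'(\theta)+O(a)$. The curve remains a graph because $1+2sF''>0$ for $0\le s\le1$, and the error in Eq. (6) is $O(h/a)$.

The map $\theta+2F'$ is invertible on a thin strip, so the final phase is $O(a)$ on a strip whose width does not depend on $a$. We remove it with Eq. (9). The result is the desired transport, with error $O(a)+o(1)$.

### D. Creation procedure

Let $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$ be the condensates on the two sites. Fix $0<\eta\le1/6$ and $\delta>0$. We will construct a control sequence $V$ such that, for large $N$ and up to phases,

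$$
\|V|{\uparrow}\rangle-\chi(\theta)\|\le\delta,\qquad\|V|{\downarrow}\rangle-\chi(-\theta)\|\le\delta . \tag{10}
$$

Here $\chi\ge0$ is smooth, independent of $N$, and supported in $(0,\pi)$.

We use the twist-and-turn Hamiltonian $K_1=z^2+x$ [6]. It has a saddle at $\theta=z=0$, and its separatrix $z=\pm\sin\theta$ passes through both poles. Moser's theorem [18] states that near a saddle of an analytic Hamiltonian with one degree of freedom, there are analytic canonical coordinates $(q,p)$ in which the Hamiltonian is a function $f(qp)$. The flow is then

$$
q\to q\,e^{\tau f'(qp)},\qquad p\to p\,e^{-\tau f'(qp)}. \tag{11}
$$

For $K_1$ we have $f'(0)=1$, and to first order $q=(\theta+z)/\sqrt2$ and $p=(z-\theta)/\sqrt2$. The sequence $V$ has four steps, which we follow for $|{\uparrow}\rangle$.

**(1)** Apply $K_1$ for a large fixed time $\tau_0$. Over a fixed time a condensate evolves, with norm error $o(1)$, into the Gaussian state whose center follows the classical trajectory and whose covariance follows the linearized flow [19]. The center arrives at $(q,p)=(0,p_0)$, and the state is

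$$
\ell_0^{-1/2}A_0(\xi)\,e^{i\Phi/h},\qquad\xi=\frac{\theta-\theta_0}{\ell_0},\qquad\ell_0=\Lambda\sqrt h ,
$$

with $A_0=\pi^{-1/4}e^{-\xi^2/2}$ and $\Phi$ quadratic. By Eq. (11), as $\tau_0$ increases, $p_0\to0$, $\Lambda\to\infty$, and the line $z=\Phi'$ becomes parallel to the $q$ axis.

With an error of at most $\delta/3$, we replace $A_0$ by a smooth, non-negative, normalized function supported in $|\xi|\le b$, chosen independently of $\tau_0$. We then rotate about $x$ by an angle of order $\sqrt h$. This displaces the packet across the curve $q=0$, and we choose the angle so that along the line

$$
q=c\ell_0(\xi+2b)+O(h),\qquad p=p_0+O(\sqrt h),
$$

with $c$ close to $\sqrt2$. These estimates and those below hold for complex $|\xi|\le4b$.

**(2)** Apply $K_1$ for the time $\tau_1$ given by $c\ell_0e^{\tau_1}=h^\eta$, so that $\tau_1\le(\frac12-\eta)\ln(1/h)$. Since $qp=O(\sqrt h)$, the exponentials in Eq. (11) are $e^{\pm\tau}(1+o(1))$. Writing $\ell=\ell_0e^\tau$, we find

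$$
\partial_\xi q=c\ell\,(1+o(1)),\qquad|\partial_\xi p|\le Ce^{-\tau}\left(|\partial_\xi p|_{\tau=0}+\tau p_0^2\ell_0\right).
$$

For large $\tau_0$ the ratio $\partial_\xi\theta/\ell$ therefore stays close to one on the complex disk. The arc remains a graph, and Cauchy's estimates give Eq. (5) with constants independent of $\tau_0$. The error in Eq. (6) is at most $C/\Lambda^2$, and we choose $\tau_0$ to make it less than $\delta/3$. At the end,

$$
q=h^\eta(\xi+2b+o(1)),\qquad p=O(h^{1/2-\eta})=O(h^{2\eta}).
$$

**(3)** Rotate about $x$ by $\pi/4$, so that the positive $q$ axis points along the equator toward positive $\theta$, and then apply $K_2=zy$. This Hamiltonian has a saddle at the same point, again with $f'(0)=1$, and its unstable manifold is exactly the equator. In its Moser coordinates $(Q,P)$ the arc starts at $Q=h^\eta(\xi+2b+o(1))$, $P=O(h^{2\eta})$. After a time $\tau_2=\ln(\kappa h^{-\eta})$, with $\kappa$ a small constant, Eq. (11) gives

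$$
Q=\kappa(\xi+2b+o(1)),\qquad P=O(h^{3\eta}).
$$

Equation (5) holds during the rotation with $\ell=h^\eta$, and afterward with $\ell=h^\eta e^\tau$, so this step adds an error $o(1)$. The amplitude converges smoothly to a fixed function $\chi$ supported in a closed interval $I\subset(0,\pi)$. The phase $\Phi$ is analytic and $O(h^{3\eta})$ on a fixed complex neighborhood of $I$.

Steps (1) to (3) commute with the rotation by $\pi$ about $x$. This rotation exchanges $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$ and sends $\theta$ to $-\theta$. Hence $|{\downarrow}\rangle$ has evolved into the mirror image of the same packet.

**(4)** Remove the phases of both packets together. For this we need one periodic analytic function that matches both.

Let $k=\lceil2\ln(1/h)\rceil$. Take a cutoff $\Theta$ that equals one near $I$, is supported in a slightly larger interval, and obeys $|\Theta^{(j)}|\le(Ck)^j$ for $j\le k$. It is obtained by convolving an indicator function with $k$ box functions of width proportional to $1/k$ [20]. By Cauchy's estimates and the Leibniz rule, the $k$th derivative of $\Theta\Phi$ is at most $Ch^{3\eta}(C_1k)^k$. The Fourier coefficients of $(\Theta\Phi)(\theta)+(\Theta\Phi)(-\theta)$ are therefore bounded by

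$$
Ch^{3\eta}\min\{1,(C_1k/|n|)^k\}.
$$

Discarding those with $|n|>eC_1k$ changes the function by $O(h^2)$, and so changes each state by $O(h)$. The remaining trigonometric polynomial $\tilde\Phi$ satisfies

$$
\|\tilde\Phi\|_\sigma\le Ck\,h^{3\eta}\exp(eC_1k\sigma)\le h^\eta
$$

for a small enough fixed $\sigma$. Applying Eq. (9) to $\tilde\Phi$ gives Eq. (10).

Including the factor $3/2$ for two-axis twisting, the duration of $V$ is

$$
\tau_0+\tau_1+\tfrac32\tau_2+O(\ln\ln N)\le\tfrac12(1+\eta)\ln N+O(\ln\ln N). \tag{12}
$$

The stretching can be undone without changing the sign of $U$. The interaction is real and diagonal in the site occupation basis, so applying the controls $J(t)^{\rm T}$ in reverse order implements the transpose $V^{\rm T}$. Complex conjugation in this basis fixes $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$, and exchanges $\chi(\theta)$ with $\chi(-\theta)$. By Eq. (10), $V^{\rm T}$ takes $\chi(-\theta)$ to $|{\uparrow}\rangle$ and $\chi(\theta)$ to $|{\downarrow}\rangle$, up to phases and errors $\delta$.

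Let $R$ be the operation of Sec. III C that reshapes $\chi(\theta)$ into $[\chi(\theta)+\chi(-\theta)]/\sqrt2$ with error $\delta$. Then $V^{\rm T}RV|{\uparrow}\rangle$ is within $4\delta$ of a NOON-state, and the total duration is

$$
t\le\frac{(1+\eta)\ln N+O(\ln\ln N)}{UN}.
$$

Taking $\eta<\epsilon$, and noting that $\delta$ is arbitrary, proves Eq. (2).

## IV. The limit on the creation time

We now prove Eq. (3) for arbitrary controls on all $M$ sites. The growth of fluctuations alone gives only $T_*/2$. To gain the second half we show that a faster scheme would have to keep the state sharply localized near at most two points at all times, and that a condensate cannot split in this way.

### A. Growth of commutators

For an $M\times M$ matrix $u$, write $\hat u=\sum u_{jk}\hat a_j^\dagger\hat a_k$, $\mathcal D_uO=[\hat u,O]$ and $\mathcal S_uO=\{\hat u,O\}$. Let $u_a$ be a basis of Hermitian matrices, orthonormal for the Hilbert–Schmidt norm $\|\cdot\|_2$, and let $\mathcal D_a=\mathcal D_{u_a}$. For an operator obeying $\dot O=-i[\hat H,O]$, define

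$$
y_k^2=\sum_{a_1,\dots,a_k}\|\mathcal D_{a_1}\cdots\mathcal D_{a_k}O\|_2^2 .
$$

We claim that for every control

$$
y_k(t)\le C_k\,e^{k\lambda|t-t_0|}\max_{1\le j\le k}y_j(t_0),\qquad\lambda=U(N+M), \tag{13}
$$

where $C_k=1$ when $k=1$.

The evolution itself preserves $\|\cdot\|_2$, and commuting the control through $\mathcal D_a$ only rotates the index $a$ orthogonally. The interaction acts as $\mathcal L=U\sum_j\mathcal S_{e_j}\mathcal D_{e_j}$, where $e_j$ projects onto site $j$. From $[\mathcal D_u,\mathcal D_v]=\mathcal D_{[u,v]}$ and $[\mathcal D_u,\mathcal S_v]=\mathcal S_{[u,v]}$ we obtain

$$
-i[\mathcal D_a,\mathcal L]=U\sum_b\mathcal S_{\kappa_{ab}}\mathcal D_b,\qquad\kappa_{ab}=-i[u_a,{\rm diag}\,u_b]+i\,{\rm diag}[u_a,u_b]. \tag{14}
$$

Only the Hermitian part of the block operator $(\mathcal S_{\kappa_{ab}})$ changes the norm. Its blocks are $\mathcal S_{m_{ab}}$, where the matrices $m_{ab}=(\kappa_{ab}+\kappa_{ba})/2$ are Hermitian and traceless.

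Take $u=\sum\xi_au_a$ with $\xi_a$ real, and split it into its diagonal part $d$ and off-diagonal part $o$. In any single-atom state $\phi$, the variance of a Hermitian matrix is at most half its squared Hilbert–Schmidt norm. The uncertainty relation then gives

$$
\Big|\sum_{ab}\xi_a\xi_b\langle\phi|m_{ab}|\phi\rangle\Big|=|\langle\phi|[o,d]|\phi\rangle|\le\|o\|_2\|d\|_2\le\tfrac12|\xi|^2 .
$$

So the real symmetric matrix $\langle\phi|m_{ab}|\phi\rangle$ has norm at most $1/2$.

The projectors $\Pi_\phi$ onto the condensates resolve the identity, $\int\Pi_\phi\,d\phi=1$, and for traceless $m$,

$$
\hat m=(N+M)\int\langle\phi|m|\phi\rangle\,\Pi_\phi\,d\phi .
$$

This follows by diagonalizing $m$ and using $\int|\phi_j|^2\Pi_\phi\,d\phi=(\hat n_j+1)/(N+M)$. Left and right multiplication by the blocks $\hat m_{ab}$ therefore each have norm at most $(N+M)/2$. Hence $|\dot y_1|\le\lambda y_1$.

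For general $k$, Eq. (14) is inserted in each of the $k$ positions. Move the factor $\mathcal S$ to the far left. The leading terms each contribute at most $\lambda y_k$. Each commutator produced on the way removes one $\mathcal D$ and leaves an $\mathcal S$ of norm $O(N)$. Thus

$$
|\dot y_k|\le k\lambda y_k+C_k'\lambda\sum_{1\le j<k}y_j ,
$$

and Eq. (13) follows by induction.

For $O=|\psi\rangle\langle\psi|$ we have $y_1^2=2\sum_a{\rm Var}\,\hat u_a$. If $\psi$ is a condensate at time $t_0$, this gives

$$
\sum_a{\rm Var}\,\hat u_a\le(M-1)N\,e^{2\lambda|t-t_0|}. \tag{15}
$$

### B. Consequences of a faster scheme

Suppose that Eq. (3) is false. Along some sequence of $N$ there are then controls of duration $T\le(1-\epsilon)T_*$ whose fidelity tends to one. They satisfy $e^{\lambda T}=O(N^{1-\epsilon})$. In this section we set $\eta=\epsilon/3$, and all times may depend on $N$.

We work in the Heisenberg picture, with the centered observables

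$$
Y_a(t)=\frac{\hat u_a(t)-\langle\hat u_a(t)\rangle}{N}.
$$

They have the following *two-window property*: at any time $t\le T$, a measurement of $Y_a(t)$ falls within $N^{-\eta}$ of one of two values, with probability tending to one.

For $t\le T/2$ this follows from Chebyshev's inequality, since Eq. (15) gives a standard deviation $O(N^{-\epsilon/2})$. For $t\ge T/2$, the state is within $o(1)$ of the superposition of the two NOON components evolved backward from $T$. Equation (15) gives each component a standard deviation $O(N^{-\epsilon/2})$, and the property follows again.

We will use this together with an expansion in excitations. Let $\hat c_0$ annihilate an atom in the initial condensate mode, and let $\hat c_1,\dots,\hat c_{M-1}$ complete the basis. Labeling states by the occupations of the last $M-1$ modes embeds the Hilbert space in a fixed Fock space, with annihilation operators $b_j$ and total number $\hat n$. The initial state is its vacuum $|0\rangle$, and

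$$
\hat c_0^\dagger\hat c_j/\sqrt N=\sqrt{1-\hat n/N}\;b_j . \tag{16}
$$

A *finite vector* is a fixed vector with a bounded number of excitations. We call a sequence of operators $O_N$ *nearly polynomial* if $\|O_N\|=O(N^C)$ and, for every $\nu$, there are normally ordered polynomials $Q_N$ in $b_j,b_j^\dagger$ such that

$$
\|(O_N-Q_N)v\|=O(N^{-\nu})\quad\text{for every finite vector }v .
$$

The degree of $Q_N$ may depend on $\nu$ but is bounded in $N$. Its coefficients are automatically $O(N^C)$, because they are determined by its action on finitely many vectors.

Up to an error $O(N^{-\nu})$, such an operator maps a finite vector into a fixed finite-dimensional space of finite vectors, and $\nu$ can be taken large enough to absorb the norm of any further factor. Three rules follow:

- Sums and products of nearly polynomial operators are nearly polynomial.
- If two of them are $O(N^{-\alpha})$ and $O(N^{-\beta})$ on every finite vector, their product is $O(N^{-\alpha-\beta})$ on every finite vector.
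- If two of them converge on finite vectors to polynomials, their product converges to the product of the polynomials.

Expanding the square root in Eq. (16) shows that every $Y_a(0)$ is nearly polynomial.

### C. Nearly polynomial observables remain sharp

We show that if $Y_a(t)$ is nearly polynomial, then

$$
\|Y_a(t)v\|=O(N^{-\eta})\quad\text{for every finite vector }v. \tag{17}
$$

Take the polynomials $Q_N$ for $\nu=1$, and let $r_N$ be the modulus of the largest coefficient. If $r_N=O(N^{-\eta})$ we are done. Otherwise there is a subsequence on which $r_NN^\eta\to\infty$ and $Q_N/r_N$ converges to a non-zero polynomial $X$. The operators $X_N=Y_a(t)/r_N$ then converge to $X$ on finite vectors. So $X$ is symmetric on finite vectors, and $\langle0|X|0\rangle=0$.

Every moment of $X_N$ in the vacuum converges to the corresponding moment of $X$. The two windows have width of order $N^{-\eta}/r_N\to0$, so on a further subsequence the distributions converge to one supported on at most two real points $x_1,x_2$. It follows that

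$$
\|(X-x_1)(X-x_2)|0\rangle\|^2=0 .
$$

Either $|0\rangle$ or $(X-x_2)|0\rangle$ is therefore a non-zero finite eigenvector $v$ of $X$. Call its eigenvalue $x_0$.

We now apply Eq. (13) to $O(0)=\hat c_0^\dagger\hat c_j/\sqrt N$. The Hilbert space has dimension $O(N^{M-1})$, so $y_k(0)=O(N^{M/2})$. Writing ${\rm ad}_X=[X,\,\cdot\,]$ and passing to the Heisenberg picture,

$$
\big\|{\rm ad}_{X_N}^k(\hat c_0^\dagger\hat c_j/\sqrt N)\big\|\le C_kN^{M/2}\left(\frac{e^{\lambda t}}{Nr_N}\right)^k=O\big(N^{M/2-k(\epsilon-\eta)}\big).
$$

For a large fixed $k$ this tends to zero. Hence ${\rm ad}_X^kb_j=0$, and likewise ${\rm ad}_X^kb_j^\dagger=0$. By the Leibniz rule, every polynomial $Q$ is annihilated by some power ${\rm ad}_X^n$. Polynomials $X$ with this property were studied by Dixmier [21], but we need only the identity

$$
(X-x_0)^nQv=({\rm ad}_X^nQ)v=0 .
$$

Because $X$ is symmetric and preserves the finite vectors, this implies $(X-x_0)Qv=0$. Every finite vector has the form $Qv$, so $X$ is the constant $x_0$. Its vacuum expectation is zero, so $X=0$. This contradiction proves Eq. (17).

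### D. Advancing in time

We next show that if all the $Y_a(t)$ are nearly polynomial and satisfy Eq. (17), then all the $Y_a(t+\Delta)$ are nearly polynomial for

$$
0\le\lambda\Delta\le c\,\eta\ln N ,
$$

where $c>0$ depends only on $M$.

The operators $E_a=\hat u_a/N$ obey closed Heisenberg equations,

$$
\dot E_a=\sum_bL_{ab}(t)E_b+UN\sum_{bc}B_{abc}E_bE_c .
$$

The matrix $L$ comes from the control and is real and antisymmetric. The fixed coefficients $B$ come from $[\hat n_j^2,\hat u]=\{\hat n_j,[\hat n_j,\hat u]\}$. Let $\gamma_a$ be the numerical solution of the same equations with $\gamma_a(t)=\langle E_a(t)\rangle$. This is the mean-field evolution of the single-atom density matrix, so it stays bounded.

Put $Z_a=E_a-\gamma_a$, so that $Z_a(t)=Y_a(t)$, and let $Z^{(k)}$ be the array of ordered products $Z_{a_1}\cdots Z_{a_k}$. Then

$$
\dot Z^{(k)}=L_kZ^{(k)}+B_kZ^{(k+1)}. \tag{18}
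$$

Here $L_k$ and $B_k$ are numerical matrices. The norms of $B_k$ and of the symmetric part of $L_k$ are at most $Ck\lambda$, with $C$ independent of $k$ and of the control.

Since $\sum_aZ_a^2\le C$, we have $\|Z^{(k+1)}v\|\le C\|Z^{(k)}v\|$. Grönwall's inequality, Eq. (17) and the product rule above give, throughout the interval,

$$
\|Z^{(k)}v\|\le e^{Ck\lambda\Delta}\|Z^{(k)}(t)v\|=O\big(e^{Ck\lambda\Delta}N^{-k\eta}\big).
$$

Now iterate Duhamel's formula for Eq. (18) $k-1$ times, starting from $Z^{(1)}$. This expresses $Z_a(t+\Delta)$ as a polynomial of degree less than $k$ in the $Y_b(t)$, with coefficients bounded by a power of $N$, plus a time-ordered integral containing $Z^{(k)}$. On a finite vector this remainder is

$$
O\big((C\lambda\Delta)^{k-1}e^{Ck\lambda\Delta}N^{-k\eta}\big)=O\big(N^{-k\eta/2}\big),
$$

provided $c$ is small enough. As $k$ is arbitrary, $Z_a(t+\Delta)$ is nearly polynomial. So is $Y_a(t+\Delta)$, which differs from it by a bounded number.

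Starting at $t=0$, we alternate this step with that of Sec. IV C. Since $\lambda T=O(\ln N)$, we reach $T$ after a number of steps that is independent of $N$. Equation (17) then says that every $\hat u_a/N$ has a variance tending to zero in the final state. But the population difference of the two NOON modes, divided by $N$, has a variance tending to one. This contradiction proves Eq. (3).

## V. Verification and precision measurement

Let $W$ be a sequence from Sec. III that takes $|{\uparrow}\rangle$ to within $\delta$ of the complex conjugate of the desired NOON-state. Its transpose takes the NOON-state to within $\delta$ of $|{\uparrow}\rangle$. We apply $W^{\rm T}$ to any $N$-atom state $\varrho$ and record the probability $P$ that all the atoms are found on the first site. This is a return measurement of the kind proposed in [22], and it needs no change in the sign of $U$.

The projectors onto two unit vectors a distance $\delta$ apart differ in norm by at most $\delta$, so

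$$
\big|P-\langle{\rm NOON}|\varrho|{\rm NOON}\rangle\big|\le\delta . \tag{19}
$$

One measurement setting thus gives the fidelity of the state that was prepared. A NOON-state gives $P\ge1-\delta$, whereas a classical mixture of the two flows gives $P\le\frac12+\delta$.

Conversely, any sequence that returns the NOON-state to a condensate can be transposed into a creation scheme. By Eqs. (2) and (3), $T_*$ is also the threshold time for this test.

To measure rotation we follow [1] and hold the state in the three-site ring for a time $t$, with equal tunneling rates $J$ and rotation phase $\Omega=\pi+\Delta\Omega$. We assume that the interaction is switched off during this hold. The flow modes have energies $-2J\cos[(\Omega-2\pi k)/3]$, so the two components acquire the relative phase

$$
\varphi=2\sqrt3\,JNt\sin(\Delta\Omega/3).
$$

The return probability is $P=\cos^2(\varphi/2)+O(\delta)$. The error in $\partial_\Omega P$ is $O(\delta JNt)$, because $\|\partial_\Omega\hat H\|\le2JN/3$. At $\varphi=\pi/2$, and for $JNt\to\infty$, the uncertainty per run is

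$$
\frac{\sqrt{P(1-P)}}{|\partial_\Omega P|}=\frac{\sqrt3}{2JNt}\,\big[1+O(\delta)+o(1)\big]. \tag{20}
$$

The eigenvalues of $\partial_\Omega\hat H$ at $\Omega=\pi$ span a range $2JN/\sqrt3$, so Eq. (20) is the Heisenberg limit including its constant. Creation and readout together take $(2+o(1))T_*$, and neither involves the gap at the anti-crossing.

Finally we can compare $T_*$ with the time needed only to reach the same quantum Fisher information, which is four times the variance of the generator. For $t\le(1-\epsilon)T_*/2$, Eq. (15) limits this variance to $O(N^{2-\epsilon})$. On the other hand, by Eq. (12), a time $(1+\epsilon)T_*/2$ is enough to apply $V$ and reshape $\chi$ into two equal narrow peaks at $\theta=\pm\pi/2$. The variance of $\hat y$ is then as close to one as we wish, and a single-atom unitary turns the eigenmodes of $\hat y$ into the two flow modes. The threshold for matching the Fisher information of a NOON-state is therefore exactly $T_*/2$.

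## VI. Conclusion

We have shown that the shortest time for turning a condensate into an asymptotically perfect NOON-state is $\ln N/(UN)$ to leading order. Two sites are enough to attain it, and no fixed number of additional sites improves it. The reversed sequence measures the fidelity of the state and gives a Heisenberg-limited measurement of rotation.

These results describe an ideal system, with a known atom number, no losses, unlimited control strength within the lowest band, and a detector that can register a single stray atom. They are asymptotic, and we have not estimated how large $N$ must be for the $O(\ln\ln N)$ corrections to be small. Equation (3) keeps the fidelity a finite distance below one for times under $(1-\epsilon)T_*$, but the best fidelity between $T_*/2$ and $T_*$ remains to be found.

## References

[1] D. W. Hallwood, A. Stokes, J. J. Cooper and J. Dunningham, arXiv:0907.3213 (2009).

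[2] D. W. Hallwood, K. Burnett and J. Dunningham, New J. Phys. **8**, 180 (2006).

[3] D. W. Hallwood, K. Burnett and J. Dunningham, arXiv:quant-ph/0609077; A. Nunnenkamp, A. M. Rey and K. Burnett, arXiv:0711.3831.

[4] J. Dunningham and D. Hallwood, arXiv:quant-ph/0605059.

[5] S. Dengis, N. Dupont, P. Schlagheck and N. Goldman, arXiv:2606.29509 (2026).

[6] A. Micheli, D. Jaksch, J. I. Cirac and P. Zoller, Phys. Rev. A **67**, 013607 (2003).

[7] G. Sorelli, M. Gessner, A. Smerzi and L. Pezzè, arXiv:1511.01835.

[8] M. H. Muñoz-Arias, I. H. Deutsch and P. M. Poggi, PRX Quantum **4**, 020314 (2023).

[9] X. Zhang, Z. Hu and Y.-C. Liu, Phys. Rev. Lett. **132**, 113402 (2024).

[10] M. Lapert, G. Ferrini and D. Sugny, arXiv:1106.2316.

[11] C.-F. Chen, A. Lucas and C. Yin, arXiv:2303.07386, Proposition 9.3.

[12] C. Yin, arXiv:2406.10336.

[13] C. Yin, arXiv:2509.25345.

[14] L. Shou, T. C. Mooney, T. Upadhyaya and A. V. Gorshkov, arXiv:2608.26241 (2026).

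[15] Y. C. Liu, Z. F. Xu, G. R. Jin and L. You, Phys. Rev. Lett. **107**, 013601 (2011).

[16] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).

[17] K. Beauchard and E. Pozzoli, arXiv:2410.02383.

[18] J. Moser, Commun. Pure Appl. Math. **9**, 673 (1956); **11**, 257 (1958).

[19] K. Hepp, Commun. Math. Phys. **35**, 265 (1974); M. Lewin, P. T. Nam and B. Schlein, Amer. J. Math. **137**, 1613 (2015).

[20] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Secs. 1.3 and 1.4.

[21] J. Dixmier, Bull. Soc. Math. France **96**, 209 (1968).

[22] T. Macrì, A. Smerzi and L. Pezzè, Phys. Rev. A **94**, 010102 (2016).
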